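\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\cK{\mathcal{K}}
\def\ve{\varepsilon}
\def\de{\delta}
\newcommand{\CMI}{\operatorname{CMI}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theoremintro}{Theorem}

\begin{document}

\begin{center}
\rule{12.5cm}{1.5pt}\vspace{0.5cm}

{\Large\bf Compact complete proper minimal immersions:}\\[0.3cm]
{\Large\bf weakly convex domains and Jordan boundaries}

\vspace{0.3cm}\rule{12.5cm}{1.5pt}
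\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small\noindent{\bf Abstract}\quad
Let $D\subset\R^n$, $n\ge3$, be a bounded convex domain whose boundary contains no open piece of a hyperplane. No regularity is assumed. We prove that a conformal minimal immersion of a compact bordered Riemann surface into $D$, with boundary near $\partial D$, is uniformly close to a continuous map whose restriction to the interior is a complete proper conformal minimal immersion into $D$. For $n\ge4$ the new surface is bounded by disjoint Jordan curves in $\partial D$. This solves, in those dimensions, a problem of Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez. The same holds for $C^2$ domains whose two largest principal curvatures have positive sum. In $\R^3$ we determine exactly which convex domains, and which $C^2$ domains, have the approximation property.}
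\end{quote}

\section{Introduction}

The Calabi-Yau problem concerns complete minimal surfaces lying in a bounded region of space. The first example in $\R^3$ is Nadirashvili's disk \cite{N1}. Mart\'in and Morales \cite{MM} constructed such disks which are proper in a convex domain, with control on their limit sets. Mart\'in and Nadirashvili \cite{MN} and Alarc\'on \cite{A1} obtained examples which are {\em compact}, in the sense that the immersion extends continuously to the closure of its domain. The two properties were brought together by Alarc\'on \cite{A2}. He showed that a minimal surface with boundary on the boundary of a regular bounded domain of $\R^3$ with positive principal curvatures can be uniformly approximated by compact complete proper ones of the same topological type.

Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez extended this theorem to strongly convex $C^2$ domains of $\R^n$, keeping the conformal structure fixed \cite[Theorem 1.2]{ADFL1}. They later treated $C^2$ domains of $\R^3$ with positive mean curvature \cite[Theorem 1.9]{ADFL2}. See \cite[Sections 8.3--8.5]{AFL2} for related results in $(n-2)$-convex domains, and \cite{AF2} for a recent equivariant version in the ball.

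Two questions are left open by this work. The first is how much of the curvature hypothesis is needed. It cannot simply be dropped, because polyhedra of $\R^3$ contain no compact complete proper minimal disks \cite{N2,AN}. The second is whether a complete proper minimal surface in a strongly convex domain of $\R^n$, or just in the ball, can be bounded by Jordan curves \cite[Problem 1.3]{ADFL1}. In this paper we address both.

If $\partial D$ is of class $C^2$, we write $H$ for the sum of its two {\em largest} principal curvatures with respect to the inner normal. For $n=3$ this is twice the mean curvature.

\begin{definition}
A bounded domain $D\subset\R^n$, $n\ge3$, is admissible if it is of one of the following types.
\begin{enumerate}[\rm (I)]
\item $D$ is convex, and $\partial D$ contains no nonempty open subset of a hyperplane.
\item $\partial D$ is of class $C^2$ and $H>0$.
\item $n=3$, $\partial D$ is of class $C^2$, $H\ge0$, and $H>0$ on a dense subset of $\partial D$.
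\end{enumerate}
\end{definition}

\begin{theoremintro}
Let $D\subset\R^n$ be admissible and let $M$ be a compact bordered Riemann surface. Every conformal minimal immersion $M\to D$ whose boundary is close enough to $\partial D$ is uniformly close to a continuous map $Y:M\to\overline D$ which restricts to a complete proper conformal minimal immersion of $M\setminus\partial M$ into $D$.

If $n\ge4$, then $Y$ can be chosen to embed $\partial M$ into $\partial D$. If $n\ge5$, it can be chosen to embed $M$ into $\overline D$.
\end{theoremintro}

A domain of type (I) may have corners, and faces of any dimension up to $n-2$. Type (II) includes all strictly mean convex domains of $\R^n$, and allows all but one of the principal curvatures to be negative. The second part of the theorem answers \cite[Problem 1.3]{ADFL1} affirmatively for every $n\ge4$. We do not settle that problem for $n=3$.

The hypotheses are sharp in the following sense. A bounded convex domain of $\R^n$ satisfies the theorem only if it is of type (I), and a bounded $C^2$ domain of $\R^3$ only if it is of type (III). Moreover, in every dimension $H\ge0$ at each boundary value of a map $Y$ as above, which answers \cite[Problem 1.12]{ADFL2}. These facts are proved in Subsection \ref{sub:disk}.

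We use the Riemann-Hilbert method of \cite{AF1,ADFL1} and the curved disks of \cite{ADFL2}. There are two new ingredients. One is a way of sweeping the boundary towards $\partial D$ inside small three-dimensional slices, which needs no lower curvature bound (Lemmas \ref{lem:barrier} and \ref{lem:push}). The other is to push the surface across $\partial D$, cut it there, and then recover the original conformal structure (Lemma \ref{lem:sep}).

\section{Preliminaries and background}

This section fixes the notation and provides the deformations used later.

\subsection{Riemann surfaces and minimal immersions}\label{sub:riemann}

Throughout, $M$ is a compact connected Riemann surface with nonempty smooth boundary and interior $M^\circ$. We regard it as a domain in its double $\widehat M$, whose antiholomorphic involution is $\iota$.

An {\em inner function} is a nonconstant holomorphic map $h:M\to\overline\D$ with $|h|=1$ on $\partial M$. Such functions exist \cite{Ah}. They extend meromorphically to $\widehat M$ and have no critical points on $\partial M$. Given $h$, we fix a collar $T=\{r_*\le|h|\le1\}$, $0<r_*<1$, without critical points. It is foliated by arcs on which $\arg h$ is constant. We call them {\em radii}, and $\pi:T\to\partial M$ is the projection along them. By Runge's theorem, every continuous function on $\partial M$ is a uniform limit of meromorphic functions on $\widehat M$ whose poles are zeros or poles of $h$.

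Inner functions separate any two points $p,q\in\partial M$. Indeed, suppose $h(p)=h(q)=1$. Take $k$ meromorphic on $\widehat M$, with poles only at those of $h$, such that $k(p)=0$ and $k(q)=i$. For $N$ large and then $s>0$ small, $(h^N+sk)/(1+sh^N\,\overline{k\circ\iota})$ is inner and separates $p$ from $q$.

Let $\CMI(M)$ be the set of conformal minimal immersions $M\to\R^n$ which are smooth up to the boundary. We write $z\cdot w=\sum z_jw_j$ on $\C^n$, and call $z$ {\em null} if $z\cdot z=0$. For $X\in\CMI(M)$ the form $2\partial X$ is holomorphic, null and nowhere zero, and its imaginary periods are the {\em flux} of $X$. We use three known results.

\begin{enumerate}[\rm (F1)]
\item A $C^1$ conformal minimal immersion $M\to\R^n$ is a $C^1$ limit of nonflat ones with the same flux, defined on neighborhoods of $M$. These can be chosen to have finitely many double points in $M$ if $n=4$, and none if $n\ge5$. See \cite[Theorems 3.1 and 4.1]{AFL1}; for $n=4$, see the transversality statement in the proof of the latter, and \cite[Section 3.4]{AFL2}.

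\item Given $p_0\in M^\circ$ and $\lambda>0$, every $X\in\CMI(M)$ is a uniform limit on $M$ of maps in $\CMI(M)$ with the same flux, for which the intrinsic distance from $p_0$ to $\partial M$ exceeds $\lambda$ \cite[Lemma 4.1]{ADFL1}.

\item If $X\in\CMI(M)$ is nonflat, there are holomorphic maps $\Psi_\tau:M\to SO(n,\C)$, depending holomorphically on $\tau\in\C^m$, such that $\Psi_0$ is the identity and the map sending $\tau$ to the periods of $\Psi_\tau\,\partial X$ is a submersion at $0$. This is \cite[Lemma 3.2]{AFL1}, with infinitesimal rotations as the vector fields in its construction.
\end{enumerate}

\subsection{Admissible domains}

For $D$ of type (I) we assume $0\in D$, we let $1+\rho$ be the Minkowski functional of $D$, and we put $\nu(x)=x$ for $x\in\partial D$. Points near $\partial D$ are projected to $\partial D$ radially. The subgradients $m$ of $\rho$ are uniformly bounded, and at a point $y$ they satisfy
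\begin{equation}\label{eq:euler}
m\cdot y=1+\rho(y).
\end{equation}
For the other types $\rho$ is the signed distance to $\partial D$, $\nu$ is the outer unit normal, and we use the nearest point projection. In all cases $\rho$ is Lipschitz, $D=\{\rho<0\}$ and $\partial D=\{\rho=0\}$.

Let $E\subset\R^n$ be a linear subspace. A $C^2$ function $u$ is {\em $E$-positive} at a point if $\Hess u$ has positive trace there on every $2$-plane in $E$. If $du|_E\ne0$ and this trace is positive on the $2$-planes in $E\cap\ker du$, then $e^{\Lambda u}$ is $E$-positive for large $\Lambda$, uniformly on compact families.

The following disks play the role of those in \cite[Section 3]{ADFL2}. Let $\dim E=3$. Suppose that at a point $y$ we have $du|_E\neq0$ and $\tr_\Pi\Hess u>0$, where $\Pi=E\cap\ker du$. Take an orthonormal basis $e_1,e_2,e_3$ of $E$ with $e_1,e_2\in\Pi$. Put $v=e_1-ie_2$ and
\begin{equation}\label{eq:disk}
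G(t)=\re\int_0^t\big(v+2b\tau e_3-b^2\tau^2\overline v\big)\,d\tau\in E,
\qquad b=-\frac{\Hess u(v,v)}{4\,du(e_3)}.
\end{equation}
The integrand is null. By Taylor's formula and the choice of $b$, the radial derivative of $u(y+G(t))$ equals $\frac12|t|\tr_\Pi\Hess u+o(|t|)$. Hence there are $\gamma,r_0>0$, uniform on compact families of data, such that
\begin{equation}\label{eq:gain}
\frac{\partial}{\partial|t|}u(y+G(t))\ge2\gamma|t|,\qquad u(y+G(t))\ge u(y)+\gamma|t|^2\qquad(|t|\le r_0).
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $D$ be admissible. For every small $\ve>0$ there is $\de>0$ with the following property. Let $X:\partial M\to\R^n$ be continuous with $|\rho\circ X|<\de$. Let $-\de<c<c'<\de$, where $c'<0$ unless $D$ is of type {\rm(I)}.

Then there are $3$-dimensional linear subspaces $E_\zeta$, vectors $\nu_\zeta\in E_\zeta$, and $C^2$ functions $a$ and $w_\zeta$ near the balls
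\[
B_\zeta=\{X(\zeta)+v: v\in E_\zeta,\ |v|\le\ve\},
\]
all depending continuously on $\zeta\in\partial M$, such that on $B_\zeta$:
\begin{enumerate}[\rm (B1)]
\item $da(\nu_\zeta)>0$ and $dw_\zeta(\nu_\zeta)>0$. The function $w_\zeta$ is $E_\zeta$-positive, and so is $a$ wherever $\rho\le c'$.
\item $a<0$ where $\rho\le c$, and $a\ge2$ where $\rho\ge c'$.
\item $w_\zeta(X(\zeta))>1$, and $w_\zeta<0$ at the points of the sphere $\partial B_\zeta$ where $\rho\le\de$.
\end{enumerate}
The number $\de$ depends only on $D$ and $\ve$. For type {\rm(II)} it can be taken proportional to $\ve^2$.
\end{lemma}

\begin{proof}
Consider the bundle over $\partial D$ of pairs $(x,E)$ with $\dim E=3$ and $\nu(x)\in E$. Let $\mathcal G$ be an open subset which meets each fiber in a nonempty connected set. We claim that there is a compact set $\cK\subset\mathcal G$ to which every continuous map $\partial M\to\partial D$ lifts.

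Cover $\partial D$ by finitely many open sets $U_i$ with sections $s_i:\overline U_i\to\mathcal G$. Near each point of $\overline U_i\cap\overline U_j$, the sections $s_i$ and $s_j$ are homotopic through sections of $\mathcal G$. Finitely many such homotopies, over compact neighborhoods, suffice. Let $\cK$ be the union of the images of the sections and the homotopies. To lift a map, cut $\partial M$ into arcs each mapped into some $U_i$, use $s_i$ on them, and use the homotopies near the division points. This proves the claim.

We choose $\mathcal G$ below for each type. Then $(x_\zeta,E_\zeta)\in\cK$ will be a lift of the projection $x_\zeta$ of $X(\zeta)$ to $\partial D$, and $\nu_\zeta=\nu(x_\zeta)$. Since $a$ and $w_\zeta$ can be multiplied by large constants, it suffices to obtain $a>0$ and $w_\zeta(X(\zeta))>0$ in place of the lower bounds $2$ and $1$. Put $c''=(c+c')/2$.

\medskip\noindent{\em Type} (II). Let $\mathcal G$ be the set where $\Hess\rho$ has positive trace on $E\cap T_x\partial D$. Its fibers are nonempty because $H>0$. They are connected because every local maximum of the trace on the Grassmannian is global, and the maxima form a connected set. Choose $\Lambda$ and then $\Lambda'$ large, depending only on $\cK$. For small $\ve$ the functions
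\[
a=e^{\Lambda\rho}-e^{\Lambda c''},\qquad w_\zeta(y)=\Lambda'(e^{\Lambda\rho(y)}-1)-|y-X(\zeta)|^2+\ve^2/2
\]
are as required whenever $\Lambda'(e^{\Lambda\de}-1)<\ve^2/2$.

\medskip\noindent{\em Types} (I) {\em and} (III). In type (I) take $a=\rho_*+t|y|^2-c''$, where $\rho_*$ is a fine mollification of $\rho$ and $t>0$ is small. It is strongly convex, and $da(\nu_\zeta)>0$ by \eqref{eq:euler}.

In type (III) take $a=\phi(\rho)+t|y|^2-\phi(c'')$, where $\phi$ is smooth, $\phi'>0$, and $\phi(s)=-\log(-s)$ for $s\le c'$. The inner parallel surfaces of $\partial D$ have nonnegative mean curvature. So near $\partial D$ any two eigenvalues of $\Hess(-\log(-\rho))$ have nonnegative sum, and $a$ is as required.

Let $\mathcal G$ be the set of pairs $(x,E)$ for which there is a $C^2$ function $w$ near the ball $B=\{x+v:v\in E,\ |v|\le\ve\}$ such that
\[
w\text{ is $E$-positive and }dw(\nu(x))>0\text{ on }B,\qquad w(x)>0,\qquad w<0\text{ on }\partial B\cap\overline D.
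\]
These conditions are convex in $w$. They persist when the pair and the center of the ball are moved slightly and $\overline D$ is replaced by $\{\rho\le\de\}$ with $\de$ small. In particular $\mathcal G$ is open. If its fibers are nonempty and connected, a finite cover of $\cK$ and a partition of unity give $\de$ and $w_\zeta$. It remains to examine the fibers.

In type (I) let $F$ be the smallest face of $\overline D$ containing $x$. By hypothesis $\dim F\le n-2$, so the linear span $V$ of $F$ is a proper subspace. The spaces $E\ni x$ contained in $V$ form a closed submanifold of the fiber which is empty or has codimension at least $2$. Its complement is connected and dense. So it suffices to show that $(x,E)\in\mathcal G$ when $E\not\subset V$.

In that case $\dim(E\cap V)\le2$. As the affine hull of $F$ misses $0$, the set $F\cap E$ lies in a line $L\subset E$ through $x$. Every probability measure on $\overline D\cap E$ with barycenter $x$ is supported in $F\cap E$. Hence the concave envelope of $\dist(\cdot,L)^2$ on $\overline D\cap E$ vanishes at $x$ \cite[Section 3]{Ph}. Thus there is an affine function $\ell$ with $\ell\ge\dist(\cdot,L)^2$ on $\overline D\cap E$ and $\ell(x)<\ve^2/6$. Let $\ell_0$ be affine with $\ell_0\le0$ on $\overline D$, $\ell_0(x)=0$ and $\ell_0(0)=-1$. Put
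\[
w(y)=3\dist(y,L)^2-|y-x|^2-3\ell(y)+\ve^2/2+\Lambda\ell_0(y).
\]
Its Hessian has eigenvalues $-2,4,\dots,4$. Also $w(x)>0$, and $w\le-\ve^2/2$ on $\partial B\cap\overline D$. Since $d\ell_0(\nu(x))=1$, the remaining condition holds for large $\Lambda$.

In type (III) the fiber is the single space $E=\R^3$. Choose coordinates $y=(y',y_3)$ with $x=0$ and $\nu(x)=(0,0,1)$. For $|y|\le2\ve$ we have $\overline D=\{y_3\le f(y')\}$, where $|\nabla f|\le1$ and
\[
Qf:=\operatorname{div}\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\le0 .
\]
Pick $z$ with $|z|<\ve/4$ and a small closed disk about $z$ on which $Qf<0$. Put $\psi=e^{-\alpha|y'-z|^2}-e^{-\alpha\ve^2/16}$. Then $\psi(0)>0$, and $\psi<0$ for $|y'|\ge\ve/2$. For large $\alpha$, the linearization of $Q$ at $f$, applied to $\psi$, is positive outside the small disk. Hence $Q(f-t\psi)<0$ on $\{|y'|\le\ve\}$ for small $t>0$. The function $w=e^{\Lambda(y_3-f+t\psi)}-1$, with $\Lambda$ large, shows that $(x,\R^3)\in\mathcal G$.
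\end{proof}

\subsection{Preliminary lemmas}

We need a Riemann-Hilbert deformation with nonplanar disks in every dimension. The idea of adding a term of size $\sqrt N$ under a quadratic parametrization of the null quadric comes from \cite{AF1} and \cite[Lemma 3.1]{ADFL1}, where $n=3$. We carry it out globally on $M$, by means of an extension of the L\'opez-Ros transformation.

\begin{lemma}\label{lem:RH}
Let $X\in\CMI(M)$, let $h$ be an inner function, and let $A\subset\partial M$ be a finite union of disjoint compact arcs. Let $\varrho\ge0$ be continuous on $\partial M$ and zero off $A$. Let $f:A\times\overline\D\to\C^n$ be continuous, null, and holomorphic in the second variable. Assume that $e\cdot f$ has no zeros for some null vector $e$. Put
\[
\sigma(\zeta,\xi)=\varrho(\zeta)\re\int_0^\xi f(\zeta,t)\,dt\quad(\zeta\in A),\qquad\sigma(\zeta,\xi)=0\quad(\zeta\notin A).
\]
Then for every $\epsilon>0$ and all large $N$ there is $Y\in\CMI(M)$, with the flux of $X$, such that
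\[
|Y-X-\sigma(\pi,h^{2N})|<\epsilon\ \text{ on }T,\qquad|Y-X|<\epsilon\ \text{ on }M\setminus T.
\]
\end{lemma}

\begin{proof}
By (F1) we may assume that $X$ is nonflat and defined near $M$. Put $\omega=2\partial X$. After a generic small change of $e$, neither $e\cdot\omega$ nor $\overline e\cdot\omega$ vanishes on $\partial M$. Rotating $\R^n$ and rescaling $e$, we assume $e\cdot z=z_1-iz_2$. In the coordinates
\[
z_+=z_1-iz_2,\qquad z_-=-z_1-iz_2,\qquad z'=(z_3,\dots,z_n)
\]
the null quadric is $z_+z_-=z'\cdot z'$. For $\alpha\in\C$ and $\beta\in\C^{n-2}$, it is mapped into itself by the linear map
\[
\Theta_{\alpha,\beta}(z_+,z_-,z')=\big((1+\alpha)^2z_+,\ z_-+2\beta\cdot z'+(\beta\cdot\beta)z_+,\ (1+\alpha)(z'+z_+\beta)\big).
\]
This map is invertible if $\alpha\ne-1$. Its part of degree two in $(\alpha,\beta)$ is $z_+\,q(\alpha,\beta)$, where $q(\alpha,\beta)=(\alpha^2,\beta\cdot\beta,\alpha\beta)$.

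Let $\theta=dh/h$. The components of $A\times\overline\D$ are simply connected, so we can define there
\[
S_0=\sqrt\varrho\,\sqrt{f_+\theta/\omega_+}\;(1,f'/f_+),
\]
and extend it continuously by zero to $\partial M\times\overline\D$. Here $f'=(f_3,\dots,f_n)$. Then $(\omega_+/\theta)\,q(S_0)=\varrho f$. Approximate $S_0$ by a polynomial $S(p,\xi)$ in $\xi$, whose coefficients are meromorphic near $M$ with poles only at zeros of $h$. Write $(\omega_+/\theta)\,q(S)=\sum_kc_k(p)\xi^k$. The $c_k$ are holomorphic near $T$. If the approximation is close, then
\[
\widetilde\sigma(p,\xi)=\re\sum_k c_k(p)\frac{\xi^{k+1}}{k+1}
\]
is within $\epsilon/2$ of $\sigma$ on $\partial M\times\overline\D$.

For large $N$ the map $(\alpha_N,\beta_N)=\sqrt{2N}\,h^NS(\cdot,h^{2N})$ is holomorphic near $M$. It is $O(\sqrt N)$ on $M$, and exponentially small in $N$ off $T$. Put
\[
\omega_N=\Theta_{\alpha_N+t_N,\,\beta_N}\,\omega,\qquad|t_N|<2^{-N}.
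\]
The component $(\omega_N)_-$ does not depend on the constant $t_N$ and is not identically zero. Choose $t_N$ so that $1+\alpha_N+t_N\ne0$ at its finitely many zeros in $M$. Then $\omega_N$ has no zeros.

The periods of $\omega_N-\omega$ can be computed off $T$, so they are exponentially small. By (F3) and the implicit function theorem, there is an exponentially small $\tau_N$ such that $\omega_N^*=\Psi_{\tau_N}\omega_N$ has the periods of $\omega$. Since $\omega_N=O(N)$, the form $\omega_N^*-\omega_N$ is exponentially small on all of $M$. Fix $p_0\notin T$ and let $Y=X(p_0)+\re\int_{p_0}\omega_N^*$. Then $Y\in\CMI(M)$ has the flux of $X$, and $Y\to X$ uniformly off $T$.

On $T$, up to exponentially small terms,
\[
\omega_N^*-\omega=\sum_kc_kh^{2Nk}\,d(h^{2N})+O(\sqrt N|h|^N)
=d\Big(\sum_kc_k\frac{h^{2N(k+1)}}{k+1}\Big)+O(\sqrt N|h|^N).
\]
The integral of the last term along a radius is $O(N^{-1/2})$. So $Y-X-\widetilde\sigma(\cdot,h^{2N})\to0$ uniformly on $T$. Replacing $c_k$ by $c_k\circ\pi$ costs $O((1-|h|)|h|^{2N})$, which also tends to zero.
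\end{proof}

We record two consequences. Parametrize the radius ending at $\zeta$ by $\xi=h^{2N}$, and fix $0<\xi_0<1/2$. The following hold uniformly in $\zeta$, with any prescribed accuracy, once $\epsilon$ is small and $N$ is large.
\begin{enumerate}[\rm (R1)]
\item $Y$ is close to $X$ on a given compact subset of $M^\circ$. At each point $p$ of the radius, $Y(p)$ is close either to $X(p)$ or to $X(\zeta)+\sigma(\zeta,\xi)$.
\item $Y$ is close to $X(\zeta)+\sigma(\zeta,\xi)$ where $|\xi|\ge\xi_0$. Their derivatives with respect to $|\xi|$ are close where $\xi_0\le|\xi|\le1/2$.
\end{enumerate}
Indeed, either $\xi$ is small or $p$ is near $\zeta$. For the derivatives, use the local coordinate $\log\xi$. The difference of the two maps is harmonic and small on the disk of radius $1/2$ about the point, so the gradient estimate applies.

The next lemma raises the boundary to a given level of $\rho$, and hardly moves the points which are already above it.

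\begin{lemma}\label{lem:push}
Let $D$ be admissible. For every $\ve>0$ there is $\de=\de(D,\ve)>0$ with the following property. Let $X\in\CMI(M)$ satisfy $|\rho\circ X|<\de$ on $\partial M$. Let $-\de<c<0$; in type {\rm(I)} we also allow $c=0$. Then for every $\kappa>0$ and every compact $K\subset M^\circ$ there is $Y\in\CMI(M)$, with the flux of $X$, such that:
\begin{enumerate}[\rm (L1)]
\item $\rho\circ Y>c$ on $\partial M$, and $\rho\circ Y<\max\{c,\max_M\rho\circ X\}+\kappa$ on $M$.
\item $|Y-X|<\ve$ on $M$.
\item $|Y-X|<\kappa$ on $K$ and at every $\zeta\in\partial M$ with $\rho(X(\zeta))\ge c+\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\ve$ and $\kappa$ are small. Apply Lemma \ref{lem:barrier} with $\ve/2$ and $c'=c+\kappa/2$. Let $s_1$ be the maximum of the functions $w_\zeta$ on the balls $B_\zeta$. On the compact set
\[
\mathcal B=\{(s,\zeta,y):0\le s\le s_1,\ \zeta\in\partial M,\ y\in B_\zeta\}
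\]
consider
\[
u(s,\zeta,y)=\max\{a(y),0\}^3+\max\{w_\zeta(y)-s,0\}^3 .
\]
Wherever $0<u<8$ we have $\rho(y)<c'$. There $u$, as a function of $y$, is $E_\zeta$-positive and satisfies $du(\nu_\zeta)>0$.

By (B3), the compact set $W=\{1\le u\le2,\ w_\zeta(y)\ge0\}$ misses the spheres $\partial B_\zeta$. Take a compact neighborhood $W'$ of $W$ in $\mathcal B$ which also misses them, and on which $0<u<8$. Take a continuous $\chi:\mathcal B\to[0,1]$, equal to $1$ near $W$ and supported in the interior of $W'$. Let $\gamma$ be the constant in \eqref{eq:gain} for $u$ over $W'$, and let $C$ be a Lipschitz constant of $u$ in $s$. Fix $r>0$ small, depending only on these data and $\kappa$.

For $Z\in\CMI(M)$ let $y_Z(\zeta)$ be the orthogonal projection of $Z(\zeta)$ to $X(\zeta)+E_\zeta$. We say that $Z$ has {\em reached} $s$ if, for all $\zeta\in\partial M$,
\[
y_Z(\zeta)\in B_\zeta\setminus\partial B_\zeta\quad\text{and}\quad u(s,\zeta,y_Z(\zeta))>1 .
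\]
By (B3), $X$ has reached $0$. Suppose that $Z$ has reached $s$. We construct a map $Z'$ which has reached $s'=\min\{s+\gamma r^2/(2C),s_1\}$.

Put $\varrho(\zeta)=r\chi(s,\zeta,y_Z(\zeta))$. Cover the support of $\varrho$ by the interiors of finitely many arcs, no three of which meet. Take them so short that on each one the triple $(s,\zeta,y_Z(\zeta))$ stays within $r$ of the support of $\chi$, and the plane $E_\zeta\cap\ker du$ is nearly constant. Choose continuous functions $0\le\tau_j\le1$, supported in these arcs, with $\max_j\tau_j=1$ on the support of $\varrho$.

Apply Lemma \ref{lem:RH} on the arcs one after another, with
\[
\sigma(\zeta,\xi)=G\big(\varrho(\zeta)\tau_j(\zeta)\xi\big).
\]
Here $G$ is the disk \eqref{eq:disk} of $u(s,\zeta,\cdot)$ in $E_\zeta$, taken at the projection of the current boundary point. Apart from the errors in Lemma \ref{lem:RH}, which are as small as we wish, each boundary point moves at most twice, each time by $O(r)$ and parallel to $E_\zeta$. So the triples stay in $W'$, and the planes stay nearly constant on each arc. The vector $v$ in \eqref{eq:disk} can therefore be chosen continuous and close to a constant $v_0$ on the arc, and $e=\overline v_0$ satisfies the hypothesis of Lemma \ref{lem:RH}.

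Let $Z'$ be the result. By \eqref{eq:gain}, up to an arbitrarily small error,
\[
u(s,\zeta,y_{Z'}(\zeta))\ge u(s,\zeta,y_Z(\zeta))+\gamma\varrho(\zeta)^2 .
\]
We may thus assume that the left side exceeds $1$ everywhere, and exceeds $1+\gamma r^2/2$ where $\varrho=r$. Passing from $s$ to $s'$ lowers $u$ by at most $\gamma r^2/2<1$. There are three cases.
\begin{itemize}
\item If $w_\zeta(y_{Z'}(\zeta))<0$, then $u$ does not change.
\item If $u(s,\zeta,y_{Z'}(\zeta))>2$, then $u$ stays above $1$.
\item Otherwise $(s,\zeta,y_{Z'}(\zeta))\in W$. Since $r$ is small, $\chi=1$ at the starting triple. So $\varrho(\zeta)=r$, and again $u$ stays above $1$.
\end{itemize}
Hence $Z'$ has reached $s'$.

After finitely many steps we obtain a map $Y$ which has reached $s_1$, so that $a(y_Y(\zeta))>1$ for all $\zeta$. On the compact set $\{a\ge1\}$ the function $\rho-c$ has a positive minimum, and $Y(\zeta)-y_Y(\zeta)$ consists only of errors. So $\rho\circ Y>c$ on $\partial M$. All the disks used lie in $\{\rho<c'+O(r)\}$, and (R1) gives the rest of (L1).

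Property (L2) holds on $\partial M$ because $y_Y(\zeta)\in B_\zeta$, and then on $M$ by the maximum principle. Finally, $\chi=0$ where $\rho\ge c'$. So a point with $\rho(X(\zeta))\ge c+\kappa$ is moved only by the errors. Together with (R1) this gives (L3).
\end{proof}

\section{The main theorem}

The theorem of the introduction is contained in the following statement.

\begin{theorem}\label{th:main}
Let $D\subset\R^n$ be admissible. For every $\ve>0$ there is $\de>0$ with the following property. Let $M$ be a compact bordered Riemann surface, and let $X:M\to D$ be a $C^1$ conformal minimal immersion with $\dist(X(\zeta),\partial D)<\de$ for all $\zeta\in\partial M$.

Then there is a continuous map $Y:M\to\overline D$ such that:
\begin{enumerate}[\rm (i)]
\item $Y(\partial M)\subset\partial D$, and $Y:M^\circ\to D$ is a complete proper conformal minimal immersion with the flux of $X$.
\item $|Y-X|<\ve$ on $M$.
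\item $Y$ is as close to $X$ as desired on a given compact subset of $M^\circ$.
\item If $n\ge4$, then $Y$ is injective on $\partial M$.
\item If $n\ge5$, then $Y$ is injective on $M$.
\end{enumerate}
For type {\rm(II)} and small $\ve$, one can take $\de$ proportional to $\ve^2$.
\end{theorem}

The plan of the proof is as follows. Iterating Lemma \ref{lem:push} produces limit maps with boundary in $\partial D$. These form a complete metric space, and we show that its generic element satisfies (i), (iv) and (v). See \cite{AL} for other uses of Baire's theorem in this subject.

The delicate point is (iv). General position separates two boundary arcs only by an uncontrolled amount, and the later push to $\partial D$ may undo this. We therefore separate the arcs on a surface which already crosses $\partial D$. Its boundary can then be placed as near to $\partial D$ as we like without reducing the separation.

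\subsection{Proof of Theorem \ref{th:main}}

Fix a strictly decreasing sequence $\de_k\to0$ such that $\de_k$ works in Lemma \ref{lem:push} for $\ve=2^{-k}$. In type (II) we take $\de_k$ proportional to $4^{-k}$. Let $\cA$ be the set of maps in $\CMI(M)$ with image in $D$ and with the flux of the given immersion. Put
\[
\cP=\{Y\in\overline\cA:\ Y(\partial M)\subset\partial D\},
\]
where the closure is taken in $C^0(M,\R^n)$. This is a complete separable metric space. Its elements are harmonic and weakly conformal in $M^\circ$, and have the given flux.

\begin{lemma}\label{lem:limit}
Let $Z\in\cA$ and $j\ge i$. Assume that $\rho\circ Z>-\de_i$ on $\partial M$, and that $\rho\circ Z>-\de_j$ on a compact, possibly empty, set $F\subset\partial M$. Then there is $Y\in\cP$ with
\[
|Y-Z|<2^{1-i}\ \text{ on }M,\qquad|Y-Z|<2^{2-j}\ \text{ on }F.
\]
It can be chosen as close to $Z$ as desired on a given compact subset of $M^\circ$.
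\end{lemma}

\begin{proof}
For $k=i,i+1,\dots$ apply Lemma \ref{lem:push} with $\ve=2^{-k}$, $c=-\de_{k+1}$ and a very small $\kappa$. By (L1) the maps stay in $\cA$ and the process can continue. By (L2) they converge to some $Y\in\cP$ satisfying the first estimate. For $k<j$ we have $c\le-\de_j$, so by (L3) these steps move the points of $F$ as little as we wish. The remaining steps move them by less than $2^{1-j}$ in total. The last assertion also follows from (L3).
\end{proof}

\begin{lemma}\label{lem:sep}
Let $n\ge4$, let $Y_*\in\cP$, and let $p\ne q$ be points of $\partial M$. There are an open neighborhood $\cU$ of $Y_*$ in $\cP$, and disjoint compact arcs $I,J\subset\partial M$ with $p$ and $q$ in their respective interiors, such that the maps $Y$ with $Y(I)\cap Y(J)=\emptyset$ are dense in $\cU$.
\end{lemma}

\begin{proof}
{\em Step 1: the setting.} Take an inner function $g$ of $M$ with $g(p)\ne g(q)$. Choose sets $F_0\subset F_1\subset F_2\subset\partial M$, each in the interior of the next and each a union of two disjoint compact arcs about $p$ and $q$, such that $g$ is injective near $F_2$. Write $F_0=I\cup J$.

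In type (I) put $\cU=\cP$. In type (II) choose, at each of the points $Y_*(p)$ and $Y_*(q)$, a space $E$ spanned by $\nu$ and a tangent plane on which $\Hess\rho$ has positive trace. On small neighborhoods of these two points, the disks \eqref{eq:disk} of $u=\rho$ vary continuously and satisfy \eqref{eq:gain}. For small radii they also satisfy the hypothesis of Lemma \ref{lem:RH}, with one generic $e$ for both neighborhoods. We take $F_2$ so small that $Y_*$ maps its two arcs into these neighborhoods, and let $\cU$ be the set of maps in $\cP$ which do the same.

Fix an element of $\cU$ and a large integer $i$. Choose $0<\ve_1<2^{-i}$ with $4\ve_1\operatorname{Lip}(\rho)<\de_i$, and then $0<\de<\de_i/2$ very small in terms of $\ve_1$. By (F1), there is $X_0\in\cA$ which is defined near $M$, is as close as we wish to the fixed element, and satisfies $\rho\circ X_0>-\de$ on $\partial M$. It suffices to find $Y\in\cP$ with $|Y-X_0|<2^{2-i}$ and $Y(I)\cap Y(J)=\emptyset$.

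We enlarge $M$ away from $F_1$. Take smooth functions $\chi\ge0$ on $\partial M$ and $\chi_0\ge0$ on $\partial\D$, vanishing exactly on $F_1$ and $g(F_1)$, with $\chi=\chi_0\circ g$ near $F_2$. Extend them to be constant along the curves $\arg g=\text{const}$ and $\arg w=\text{const}$. For small $t>0$ put
\[
M'=M\cup\{0\le\log|g|\le t\chi\}\subset\widehat M,\qquad
\Delta=\overline\D\cup\{0\le\log|w|\le t\chi_0\}\subset\C .
\]
We take $t$ so small that $X_0$ maps $M'$ into $D$ and $\rho\circ X_0>-\de$ on $\partial M'$. Let $A\subset\partial M'$ be the two arcs lying over $F_2$.

Fix an inner function $h$ of $M'$; from now on radii refer to $h$. For small $\eta>0$ put $K_\eta=\{|h|\le1-\eta\}$. Take two arcs of $\partial M'$ which contain $A$ and lie in its $\eta$-neighborhood, and subdivide them into arcs of length less than $\eta$. Over each small arc, the radii sweep out a rectangle in $\{1-\eta\le|h|\le1\}$.

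An {\em $\eta$-fence} $\Gamma$ consists of one simple arc in each rectangle, joining its two radial sides and otherwise interior to it. We require that these arcs avoid the corners and that consecutive ones have a common endpoint. We denote by $\Omega_\Gamma$ the union of $K_\eta$ and the closed parts of the rectangles between $K_\eta$ and $\Gamma$.

\medskip\noindent{\em Step 2: crossing $\partial D$.} Call a radius {\em good} for $Z\in\CMI(M')$ if it consists of three consecutive compact arcs as follows. On the inner arc $\rho\circ Z<0$. On the outer arc $\rho\circ Z>0$. The middle arc lies in the interior of $M'$, and on it the outward velocity of $Z$ has positive product with every (sub)gradient of $\rho$ at the image point. These conditions are stable under $C^1$-small perturbations.

For every small $\eta>0$ we construct $Z\in\CMI(M')$, with the flux of $X_0$, such that $|Z-X_0|<\ve_1$, $Z(K_\eta)\subset D$, and:
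\begin{itemize}
\item in type (II), all radii ending in $A$ are good;
\item in type (I), $\rho\circ Z>0$ on $\partial M'$, and the endpoints of finitely many good radii cut $\partial M'$ into arcs of length less than $\eta$.
\end{itemize}

In type (II) fix $r>0$ small in terms of $\ve_1$. We may assume $\de<\gamma r^2/8$. Apply Lemma \ref{lem:RH} to $X_0$ with the disks $G(\varrho\xi)$ of Step 1, where $0\le\varrho\le r$ is supported near $A$ and equals $r$ on $A$. For $\zeta\in A$, the function $\rho(X_0(\zeta)+G(r\xi))$ is negative for $|\xi|\le\xi_0$, if $\xi_0$ is small. By \eqref{eq:gain} it is positive for $|\xi|\ge1/2$, and has positive radial derivative in between. So (R1) and (R2) give the claim.

In type (I) choose points $\zeta_k$ cutting $\partial M'$ into arcs of length less than $\eta/2$, and null vectors $v_k$ with $\re v_k=4\de X_0(\zeta_k)$. Apply Lemma \ref{lem:RH} to $X_0$ on small disjoint arcs about the $\zeta_k$, with $f=v_k$, $0\le\varrho\le1$, and $\varrho=1$ near $\zeta_k$. This gives $X_1$ with $|X_1-X_0|=O(\de)$ and $X_1(K_\eta)\subset D$.

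For large $N$ there is $\zeta_k'\in\partial M'$ near $\zeta_k$ with $h(\zeta'_k)^{2N}=1$. On the radius ending there $\xi$ is real and positive, and the model map in (R1) and (R2) is nearly $(1+4\de\xi)X_0(\zeta_k)$. This point lies in $D$ for $\xi\le\xi_0$, if $\xi_0$ is small, and satisfies $\rho>\de/2$ for $\xi\ge1/2$. By \eqref{eq:euler} the radius is good for $X_1$.

Now apply Lemma \ref{lem:push} to $X_1$ with $\ve_1/2$ and $c=0$, and call the result $Z$. The harmonic map $Z-X_1$ is bounded by $\ve_1$. By (L3) it is arbitrarily small on a fixed boundary arc about each $\zeta'_k$, and on an arbitrarily large compact subset of the interior. The harmonic measure of the rest of $\partial M'$ tends to zero at $\zeta_k'$. So $Z-X_1$ is arbitrarily small on the whole radius, and $C^1$-small on its middle arc. The radius is therefore good for $Z$.

In both types, by (F1) we may assume that $Z$ has finitely many double points. Since $\partial D$ is nowhere dense, after a small translation we have
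\begin{equation}\label{eq:nodouble}
Z\text{ is injective on }Z^{-1}(\partial D).
\end{equation}

\medskip\noindent{\em Step 3: cutting.} For this $Z$ and every $\de'>0$, there is an $\eta$-fence $\Gamma$ with
\begin{equation}\label{eq:fence}
Z(\Omega_\Gamma)\subset D,\qquad\rho\circ Z>-\de'\ \text{ on }\Gamma .
\end{equation}
To see this, decrease $\de'$ so that $\rho\circ Z<-\de'$ on $K_\eta$ and on the inner arcs of the good radii of Step 2. In type (II), the level set $\{\rho\circ Z=-\de'/2\}$ meets each radius over $A$ exactly once, transversally. It gives the fence.

In type (I) take a mollification $\rho_*$ with $|\rho_*-\rho|<\de'/4$, so fine that $\rho_*\circ Z$ has positive derivative along the middle arcs. Take a regular value of $\rho_*\circ Z$ in $(-3\de'/4,-\de'/4)$. Its level set misses $K_\eta$ and $\partial M'$, and crosses each chosen radius exactly once, transversally. In each rectangle between consecutive chosen radii, it is thus a compact $1$-manifold with exactly two boundary points. So it contains an arc joining them. These arcs form a fence, on which $-\de'<\rho\circ Z<0$. The subharmonic function $\rho\circ Z$ is negative on the boundary of the part of each rectangle between $K_\eta$ and $\Gamma$. This proves \eqref{eq:fence}.

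\medskip\noindent{\em Step 4: recovering the conformal structure.} Let $\Gamma_k$ be any $\eta_k$-fences with $\eta_k\to0$, and let $O_k$ be any neighborhoods of them. We claim that for large $k$ there are holomorphic immersions $\varphi_k:M\to\Omega_{\Gamma_k}$, smooth up to the boundary, which converge uniformly to the inclusion and satisfy $\varphi_k(F_0)\subset O_k$.

Remove from $\Delta$ the $g$-images of the parts of the rectangles beyond $\Gamma_k$. The closure of the remainder is a closed Jordan domain $\Delta_k$. The diameters of the rectangles tend to zero, so suitable parametrizations of $\partial\Delta_k$ converge uniformly to one of $\partial\Delta$. By Rad\'o's theorem \cite[Theorem 2.11]{Po}, the conformal maps $R_k:\Delta\to\Delta_k$ with $R_k(0)=0$ and $R_k'(0)>0$ then converge to the identity uniformly on $\Delta$. Replace $R_k(w)$ by $R_k((1-t_k)w)$, with $t_k>0$ very small. Then $R_k$ is holomorphic near $\Delta$, and $R_k(\partial\Delta)$ is as close to $\partial\Delta_k$ as we wish.

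Next we correct $R_k$ so that it fixes the critical values $w_1,\dots,w_l\in\D$ of $g|_M$. Map $\Delta$ conformally onto the closed upper half-plane, sending a point of $\partial\Delta\setminus\overline\D$ to infinity. This coordinate is smooth up to the boundary, and in it $\overline\D$ is compact. In this coordinate, let $P_k$ be the real polynomial of degree less than $2l$ with
\[
w_m+P_k(w_m)=R_k^{-1}(w_m),\qquad m=1,\dots,l.
\]
Then $P_k\to0$, and $\operatorname{Im}P_k(w)=o(1)\operatorname{Im}w$ on $\overline\D$. So for large $k$ the map $\mathrm{id}+P_k$ immerses $\overline\D$ into $\Delta$ and sends $g(F_1)$ into $\partial\Delta$. Consequently
\[
\psi_k=R_k\circ(\mathrm{id}+P_k):\overline\D\to\Delta_k
\]
is a holomorphic immersion which fixes every $w_m$. It tends uniformly to the identity, and maps $g(F_0)$ as close to $\partial\Delta_k$ as we wish.

For large $k$ there is a unique holomorphic map $\varphi_k:M\to\widehat M$ near the inclusion with $g\circ\varphi_k=\psi_k\circ g$. Away from the critical points it is given by the local inverses of $g$. Near a critical point, in coordinates in which $g(z)=z^d$, it is $z\,(\psi_k(z^d)/z^d)^{1/d}$. It is an immersion, and it tends uniformly to the inclusion.

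There is a neighborhood $V$ of $F_1$ in $\widehat M$, independent of $k$, with $V\cap g^{-1}(\Delta_k)\subset\Omega_{\Gamma_k}$. So for large $k$, the map $\varphi_k$ sends a fixed neighborhood of $F_1$ in $M$ into $\Omega_{\Gamma_k}$, and $F_0$ into $O_k$. The rest of $M$ is relatively compact in the interior of $M'$, so it is sent into $K_{\eta_k}$. The claim follows.

\medskip\noindent{\em Step 5: conclusion.} Fix disjoint compact neighborhoods $V_I$ and $V_J$ of $I$ and $J$ in $M'$. By Step 4 we can fix $\eta$ so small that the following holds. For every $\eta$-fence $\Gamma$ and every neighborhood $O$ of it, there is a holomorphic immersion $\varphi:M\to\Omega_\Gamma$, homotopic in $M'$ to the inclusion, with
\[
|X_0\circ\varphi-X_0|<\ve_1,\qquad\varphi(I)\subset V_I\cap O,\qquad\varphi(J)\subset V_J\cap O .
\]

Take $Z$ from Step 2 for this $\eta$. By \eqref{eq:nodouble} and compactness, for some large $j\ge i$ the sets
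\[
Z(V_I)\cap\{|\rho|\le\de_j\}\quad\text{and}\quad Z(V_J)\cap\{|\rho|\le\de_j\}
\]
are at distance greater than $2^{3-j}$. Take $\Gamma$ from Step 3 with $\de'=\de_j$, and then $\varphi$ with $O=\{\rho\circ Z>-\de_j\}$.

The map $Z\circ\varphi$ belongs to $\cA$ and is within $2\ve_1$ of $X_0$. Hence $\rho\circ Z\circ\varphi>-\de_i$ on $\partial M$. Also $\rho\circ Z\circ\varphi>-\de_j$ on $F_0$. Lemma \ref{lem:limit} gives $Y\in\cP$ with $|Y-X_0|<2^{2-i}$ on $M$ and $|Y-Z\circ\varphi|<2^{2-j}$ on $F_0$. Thus $Y(I)\cap Y(J)=\emptyset$.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. Take the least $i\ge1$ with $2^{1-i}<\ve$, and put $\de=\de_i/\operatorname{Lip}(\rho)$. Let us verify the statements.

\smallskip\noindent$\bullet$ By (F1) and Lemma \ref{lem:limit}, the maps satisfying (ii) and (iii) form a nonempty open subset of $\cP$.

\smallskip\noindent$\bullet$ Exhaust $M^\circ$ by compact sets $K_k$ containing a point $p_0$. Let $\mathcal O_k$ be the set of $Y\in\cP$ for which there is a smooth compact domain $K$, with $K_k\subset K\subset M^\circ$, having two properties. First, $Y|_K$ is an immersion into $D$, and an embedding if $n\ge5$. Second, the intrinsic distance from $p_0$ to $\partial K$ exceeds $k$.

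The set $\mathcal O_k$ is open, since uniform convergence of harmonic maps implies $C^1$ convergence on compact subsets. It is also dense. Indeed, by (F2) and (F1), any element of $\cP$ is a uniform limit of maps $Z\in\cA$ for which the distance from $p_0$ to $\partial M$ exceeds $k$, and which are embeddings if $n\ge5$. Such a $Z$ has the two properties for a large $K$. Lemma \ref{lem:limit}, applied with close approximation near $K$, gives a nearby element of $\mathcal O_k$. Every map in $\bigcap_k\mathcal O_k$ satisfies (i), and is injective on $M^\circ$ if $n\ge5$.

\smallskip\noindent$\bullet$ Let $n\ge4$. By Lemma \ref{lem:sep} and separability, countably many of the sets $\cU\times I\times J$ cover $\cP\times\{(p,q)\in\partial M\times\partial M:p\ne q\}$. For each of them, the set $\{Y\in\cU:Y(I)\cap Y(J)\ne\emptyset\}$ is closed in $\cU$ and has empty interior. Hence (iv) holds outside a meager subset of $\cP$.

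\smallskip\noindent$\bullet$ Statement (v) follows from the last two items, because $Y(M^\circ)\subset D$ and $Y(\partial M)\subset\partial D$.

\smallskip
Baire's theorem provides a map with all these properties.\hfill$\Box$

\subsection{Some consequences of Theorem \ref{th:main}}

The first corollary removes the regularity and curvature assumptions from \cite[Theorem 1]{A2} and \cite[Theorem 1.2(b)]{ADFL1}.

\begin{corollary}
Let $D$ be of type {\rm(I)}, and let $X:M\to\overline D$ be a $C^1$ conformal minimal immersion with $X(\partial M)\subset\partial D$. Then $X$ is a uniform limit on $M$ of continuous maps $Y:M\to\overline D$ which are complete proper conformal minimal immersions $M^\circ\to D$ and satisfy {\rm(iv)} and {\rm(v)}. In particular, $Y(M)\to X(M)$ and $Y(\partial M)\to X(\partial M)$ in the Hausdorff distance.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to $(1-t)X$ with $t>0$ small.
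\end{proof}

The second gives the announced answer to \cite[Problem 1.3]{ADFL1}.

\begin{corollary}
Let $D\subset\R^n$, $n\ge4$, be admissible, for instance a ball. Every bordered Riemann surface $M^\circ$ is the conformal structure of a complete proper minimal surface in $D$ bounded by finitely many disjoint Jordan curves in $\partial D$.
\end{corollary}

\begin{proof}
A holomorphic immersion $M\to\C^2\subset\R^n$ is conformal and minimal. Shrink it, translate it into $D$ near a boundary point, and apply Theorem \ref{th:main}.
\end{proof}

\subsection{The case of the disk and sharpness}\label{sub:disk}

We first locate the possible boundary values. The use of Bourgain's theorem below follows an idea found in \cite{N2,G}; see also the introduction of \cite{ADFL1}.

\begin{proposition}\label{prop}
Let $D\subset\R^n$ be a domain and let $Y:M\to\overline D$ be continuous, with $Y(\partial M)\subset\partial D$. Assume that $Y:M^\circ\to D$ is a complete conformal minimal immersion, and that $\partial D$ is of class $C^2$ near $x_0\in Y(\partial M)$. Then $H(x_0)\ge0$. If $n=3$, then $H$ does not vanish identically near $x_0$.
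\end{proposition}

\begin{proof}
Let $x_0=Y(\zeta_0)$. Map a smooth simply connected neighborhood of $\zeta_0$ in $M$ conformally onto $\overline\D$, with $\zeta_0\mapsto1$, and use the coordinate $s+it=-i\log z$, $t\ge0$. Put $\lambda=|Y_s|=|Y_t|$. By completeness, $\int_0\lambda\,dt=\infty$ for every small $s$.

Suppose $H(x_0)<0$. With $\rho$ the signed distance and $\Lambda$ large, $\psi=e^{-\Lambda\rho}-1$ is $\R^n$-positive near $x_0$. So $u=\psi\circ Y$ satisfies $u>0$ and $\Delta u\ge c\lambda^2$ for $t>0$, with $c>0$, and it vanishes for $t=0$. Its extension by zero is subharmonic near the origin, and hence has locally finite Riesz mass. Thus $\lambda^2$ is integrable near the origin. By Fubini's theorem this contradicts completeness.

Suppose now that $n=3$ and $H\equiv0$ near $x_0=0$. Write $D=\{y_3>f(y_1,y_2)\}$ locally, where $f$ solves the minimal surface equation and $\nabla f(0)=0$. Put $\psi=y_3-f$ and $u=\psi\circ Y$. The trace of $\Hess\psi$ on a plane is a smooth function of the plane which vanishes at $\ker d\psi$. It follows that
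\[
|\Delta u|\le C\lambda|\nabla u| .
\]
Since $Y$ is harmonic and uniformly continuous, $t\lambda\to0$ uniformly as $t\to0$. So $v=\sqrt t+(s-s_0)^2$ satisfies $\Delta v+C\lambda|\nabla v|<0$ near the origin. Comparison on half-disks of a fixed small radius about $s_0$ gives $u\le C'\sqrt t$. The interior gradient estimate on disks of radius $t/2$ then gives $|\nabla u|\le C''/\sqrt t$.

On every plane of $\R^3$ we have $|dy_1|^2+|dy_3|^2\ge1$, and $d\psi$ is close to $dy_3$. Hence $\lambda\le2(|\nabla Y_1|+|\nabla u|)$. By Bourgain's theorem \cite{B,MH}, the gradient of a positive harmonic function on $\D$ is integrable along a dense set of radii. Applying this to $Y_1$ plus a constant, we get $\int_0\lambda\,dt<\infty$ for some small $s$. This again contradicts completeness.
\end{proof}

In the next statement, a {\em limit set} is the set $Y(\partial\D)$ for a continuous map $Y:\overline\D\to\overline D$ which is a complete proper conformal minimal immersion $\D\to D$.

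\begin{corollary}
Let $D\subset\R^3$ be a bounded domain which is convex or has $C^2$ boundary. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $D$ is admissible.
\item The conclusion of Theorem \ref{th:main} holds for $D$.
\item Every nonempty connected compact subset of $\partial D$ is a Hausdorff limit of limit sets.
\item The union of all limit sets is dense in $\partial D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{th:main} gives (a)$\Rightarrow$(b). A connected compact subset of $\partial D$ is a Hausdorff limit of regular real analytic arcs in $D$. By Bj\"orling's formula, each such arc lies in an arbitrarily thin immersed minimal disk. Applying (b) to these disks gives (c). Clearly (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) by Proposition \ref{prop}.
\end{proof}

\begin{remark}\rm
In any dimension, Theorem \ref{th:main} fails for a convex domain whose boundary contains an open piece of a hyperplane. Indeed, take for $X$ a tiny disk near an interior point of that piece. Then $Y(\partial M)$ lies in the hyperplane, and hence so does $Y(M)$.

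Statement (iv) cannot be added to Theorem \ref{th:main} for $n=3$, because a crossing of two arcs in the surface $\partial D$ survives small perturbations. This does not decide whether some complete proper minimal surface in the ball of $\R^3$ has Jordan boundary.
\end{remark}

\begin{remark}\rm
In \cite{AN,A2} it is stated that the whole second fundamental form of $\partial D$ is nonnegative on a limit set. Taken literally, this is incompatible already with \cite[Theorem 1.9]{ADFL2}. In \cite[Remark 1.11]{ADFL2} the result is quoted as the exclusion of strongly concave points, and in that form it is contained in Proposition \ref{prop}.
\end{remark}

\end{document}
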